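# ANALYTIC SETS IN LOCALES

Claude

*Autonomous unpublished manuscript*

**or**

# WHAT THE NEW POINTS CAN AND CANNOT CHANGE

## PREAMBLE

We work in ZFC. We assume the elementary theory of forcing and of the models L[a], and we state the other outside results where they are used. ZFC⁻ denotes ZFC without the power set axiom and with collection. References are given in notes.

## INTRODUCTION

For each uncountable regular cardinal κ, and for κ = ∞, R. Chen (1) develops a descriptive theory of locales in which unions of fewer than κ sets replace countable unions. Closing the *standard κ-Borel locales* under images gives the category κΣ¹₁BorLoc of *analytic κ-Borel locales*. For κ = ω₁ one recovers the classical analytic sets.

A standard κ-Borel locale is naturally a standard λ-Borel locale for every λ ≥ κ. Chen leaves open whether the same holds for analytic locales, that is, whether there are forgetful functors

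κΣ¹₁BorLoc → λΣ¹₁BorLoc.

In particular, he asks whether the theory at ∞ extends the classical theory or merely resembles it. The difficulty is that raising κ creates Borel sets which are nonzero but have no points. A map that was surjective might miss one of them.

We show that **the functors always exist**. They are faithful, preserve finite limits and images, and reflect isomorphisms (chapter II). It follows, for example, that a continuous surjection of Polish spaces remains surjective after every base change in locales.

The property of *being Borel* behaves differently. Chen shows that the ill-founded relations on ℕ do not form a Borel set at any level. We determine when all non-Borel analytic sets behave in this way: **at level κ, this happens exactly when L_κ[a] is Σ₂-elementary in L[a] for every bounded subset a of κ** (chapter III). For classical analytic sets the statement is false if V = L, true if every real has a sharp, and equiconsistent with a reflecting cardinal.

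Chapter I gathers known tools, with proofs (2). The main step of chapter II is Lévy's reflection argument, and its countable case is a form of Shoenfield's absoluteness theorem. The closest antecedent of chapter III is the connection between reflecting cardinals and Σ¹₃ generic absoluteness (3).

*Notes.*

(1) R. Chen, *Borel and analytic sets in locales*, arXiv:2011.00437. The question is stated in §1.1.

(2) Lemma 1 is the method of consistency properties of Smullyan and Makkai, in the Boolean-valued form due to Mansfield. Lemma 3 is an explicit form of the interpolation theorems of López-Escobar and LaGrange. It parallels Chen's approximation of images by prunings.

(3) Q. Feng, M. Magidor and H. Woodin, *Universally Baire sets of reals* (1992); J. Bagaria and S. Friedman, *Generic absoluteness* (2001).

## TABLE OF CONTENTS

**I. Borel sets and their points**
1. Definitions
2. The Boolean locale of a formula
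3. Approximations of an image

**II. Inclusion of analytic sets**
1. Absoluteness
2. The forgetful functors

**III. Reflection of Borel sets**
1. A criterion
2. Well-founded relations
3. The reflection theorem

**IV. Annex: Polish spaces and their locales**
1. Classical analytic sets
2. Surjections

## I – BOREL SETS AND THEIR POINTS

### 1. Definitions

*Vocabulary and notation.* The letters κ ≤ λ denote uncountable regular cardinals or ∞. H(κ) is the class of sets of hereditary cardinality less than κ, and H(∞) = V.

*Formulas* are built from literals p, ¬p by forming ⋀Φ and ⋁Φ, where Φ is a set of formulas. Negation is defined by De Morgan's laws, and 0 = ⋁∅. Formulas are coded as sets in the usual way. A *κ-formula* is a formula belonging to H(κ). A formula is *in I* if its variables belong to I.

We write φ ⊢ ψ if ‖φ‖ ≤ ‖ψ‖ for every valuation in every complete Boolean algebra. We call φ *consistent* if φ ⊬ 0. A *point* of φ is a valuation in {0,1} satisfying it.

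A κ-Borel locale is the formal dual of a Boolean algebra with joins of size less than κ. It is *standard* if that algebra has a presentation of size less than κ. Every Boolean algebra embeds in a complete one with its existing joins preserved. Hence, for I ∈ H(κ), the κ-formulas in I modulo equivalence form the free such algebra on I.

**Definition 1.** *A* κ-analytic set *is a triple X = (I, J, φ) in H(κ), where I and J are disjoint sets of variables and φ is a formula in I ∪ J. A* hull *of X is a formula ψ in I such that φ ⊢ ψ. A* λ-hull *is a hull that is a λ-formula.*

One should think of X as the subset of 2^I defined by ∃J φ.

**Definition 2.** *Let X = (I, J, φ) and X′ = (I, J′, φ′) be κ-analytic.*

a) *B_λ(X) is the algebra of λ-formulas in I, with ψ and ψ′ identified when φ ⊢ ψ ↔ ψ′.*

b) *X ⊂_λ X′ means that every λ-hull of X′ is a hull of X.*

c) *X is* λ-Borel *if it has a λ-hull that entails all its λ-hulls.*

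*Commentary.* The standard algebras are those with J = ∅. Consider a homomorphism from a standard algebra generated by I to the algebra presented by J and φ₀, sending each i ∈ I to a formula tᵢ. Its image is B_κ(X), where

φ = φ₀ ∧ ⋀ᵢ (i ↔ tᵢ).

Conversely, every B_κ(X) is such an image. We may therefore take κΣ¹₁BorLoc to have the κ-analytic sets as objects, and the homomorphisms B_κ(X′) → B_κ(X) as morphisms X → X′. At level ∞ the algebras may be proper classes, but objects and morphisms are still described by sets of formulas.

### 2. The Boolean locale of a formula

Let Σ be a set of formulas closed under subformulas. Let P₀ be the set of finite s ⊂ Σ that contain no pair p, ¬p. Let P_{α+1} consist of the s ∈ P_α such that:

- if ⋀Φ ∈ s, then s ∪ {χ} ∈ P_α for every χ ∈ Φ;
- if ⋁Φ ∈ s, then s ∪ {χ} ∈ P_α for some χ ∈ Φ.

Take intersections at limit ordinals. The sequence reaches its final value P_∞ at an ordinal of cardinality at most |Σ| + ℵ₀.

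**Lemma 1.** *For finite s ⊂ Σ, the formula ⋀s is consistent if and only if s ∈ P_∞.*

*Proof. Necessity.* Fix a valuation with ‖⋀s‖ ≠ 0. By induction on α and distributivity, every finite t ⊂ Σ with ‖⋀t‖ ≠ 0 belongs to P_α.

*Sufficiency.* Give P_∞ the topology with basic open sets N(t) = {u : u ⊃ t}. Its regular open sets form a complete Boolean algebra, the frame of its smallest dense sublocale. Assign to p the interior of the closure of {t : p ∈ t}. We prove by induction on χ that

χ ∈ t ∈ P_∞ implies N(t) ⊂ ‖χ‖.

For χ = p this is clear. For χ = ¬p, the open set N(t) is disjoint from {u : p ∈ u}, which gives the claim.

Let χ = ⋀Φ and ψ ∈ Φ. Every u ∈ N(t) has an extension containing ψ, so N(t) lies in the closure of ‖ψ‖. By regularity it lies in ‖ψ‖. Hence N(t) ⊂ ‖χ‖.

For χ = ⋁Φ, the same argument puts N(t) in the interior of the closure of ⋃_{ψ∈Φ} ‖ψ‖, which is ‖χ‖.

Thus ‖⋀s‖ contains the nonempty set N(s). ∎

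Inside a model of ZFC⁻, we take this criterion as the definition of consistency, and hence of ⊢.

**Lemma 2.**

a) *The relation ⊢ is Δ₁ in ZFC⁻. In particular, it is absolute for transitive models of ZFC⁻.*

b) *A consistent ω₁-formula has a point.*

c) *φ ⊢ ψ if and only if, in every generic extension, every point of φ satisfies ψ.*

*Proof.* a) The sequence (P_α) is defined by an absolute recursion, and it stabilizes by replacement. Both "s ∉ P_α for some α" and "s ∈ P_α = P_{α+1} for some α" are Σ₁ statements.

b) There are countably many subformulas. Build an increasing sequence in P_∞, starting with {φ}, whose union contains every conjunct of each of its conjunctions and a disjunct of each of its disjunctions. Declare p true when p belongs to this union. By induction, every member of the union is true.

c) The forward implication follows from a). If φ ∧ ¬ψ is consistent, force it to be hereditarily countable and apply a) and b). ∎

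### 3. Approximations of an image

Fix a κ-analytic set X = (I, J, φ). For each finite set s of subformulas of φ, we define formulas π_α(s) in I.

- π₀(s) is 0 if s contains a pair p, ¬p. Otherwise it is the conjunction of the literals of s whose variables lie in I.
- π_{α+1}(s) is the conjunction of π_α(s), of all π_α(s ∪ {χ}) with χ ∈ Φ and ⋀Φ ∈ s, and of all ⋁_{χ∈Φ} π_α(s ∪ {χ}) with ⋁Φ ∈ s.
- At a limit α, π_α(s) = ⋀_{β<α} π_β(s).

Put π_α = π_α({φ}). The sequence is decreasing, and π_α is a λ-formula when α < λ.

**Lemma 3.**

a) *Every π_α is a hull of X.*

b) *Let χ be a λ-formula with no variable in J. If φ ∧ χ is inconsistent, then π_α ∧ χ is inconsistent for some α < λ.*

*Proof.* a) Induction on α gives ⋀s ⊢ π_α(s) for every s.

b) Form the sets P_α from the subformulas of φ and χ. Let s and t be finite sets of subformulas of φ and χ respectively. We prove by induction that

s ∪ t ∉ P_α implies π_α(s) ∧ ⋀t ⊢ 0. (∗)

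If α = 0, then s ∪ t contains a pair p, ¬p. The claim is clear if the pair lies in s or in t. Otherwise p occurs in both φ and χ, so p ∈ I, and π₀(s) contains the literal opposite to the one in t.

The limit case is immediate. Suppose now that s ∪ t is removed at stage α + 1. Some member of s ∪ t is responsible.

If it is a conjunction ⋀Φ, then s ∪ t ∪ {ψ} ∉ P_α for some ψ ∈ Φ. When ⋀Φ ∈ s, apply the induction hypothesis to (s ∪ {ψ}, t). When ⋀Φ ∈ t, apply it to (s, t ∪ {ψ}) and use ⋀t ⊢ ψ.

If it is a disjunction ⋁Φ, then s ∪ t ∪ {ψ} ∉ P_α for every ψ ∈ Φ. Apply the induction hypothesis to every ψ in the same way, and take the join. This proves (∗).

By Lemma 1, {φ, χ} ∉ P_α for some α < λ. Apply (∗) to s = {φ} and t = {χ}. ∎

**Corollary.** *Every λ-hull of X is entailed by some π_α with α < λ.*

## II – INCLUSION OF ANALYTIC SETS

### 1. Absoluteness

**Theorem 1.** *Let X = (I, J, φ) and X′ = (I, J′, φ′) be κ-analytic. For every λ ≥ κ,*

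X ⊂_κ X′ if and only if X ⊂_λ X′.

*Proof.* The implication from right to left is trivial. For the other, we may assume κ < ∞. Suppose that ψ is a formula in I with

φ′ ⊢ ψ and φ ⊬ ψ.

Choose a regular θ > κ with ψ ∈ H(θ). Take N ≺ H(θ), of cardinality less than κ, containing ψ and every element of the transitive closure of {X, X′}. Let c : N → M be the transitive collapse.

The map c fixes I, φ and φ′. Hence c(ψ) is a formula in I. It is a κ-formula, because it belongs to a transitive set of cardinality less than κ.

By elementarity, M satisfies φ′ ⊢ c(ψ) and φ ⊬ c(ψ). Since M is a transitive model of ZFC⁻, both statements are true by I, Lemma 2. Thus X ⊄_κ X′. ∎

From now on we write X ⊂ X′ without a subscript.

### 2. The forgetful functors

Let X = (I, J, φ) and X′ = (I′, J′, φ′) be κ-analytic, with their variables renamed to be disjoint. A *substitution* is a family t = (tᵢ)_{i∈I′} of κ-formulas in I. Put

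φᵗ = φ ∧ ⋀_{i∈I′} (i ↔ tᵢ), Xᵗ = (I′, I ∪ J, φᵗ).

For a formula ψ in I′, we have φᵗ ⊢ ψ if and only if φ ⊢ ψ[t].

**Lemma 1.** *Each of the following properties is independent of λ ≥ κ.*

a) *The substitution t defines a homomorphism B_λ(X′) → B_λ(X).*

b) *This homomorphism is injective.*

c) *This homomorphism is surjective.*

*Proof.* Property a) says that Xᵗ ⊂_λ X′. Given a), property b) says that X′ ⊂_λ Xᵗ. Apply Theorem 1.

For c), let a star denote replacement of the variables in I ∪ J by fresh copies. We show that surjectivity is equivalent to the following condition, which does not mention λ:

φᵗ ∧ (φᵗ)* ⊢ i ↔ i* for all i ∈ I. (∗∗)

If the homomorphism is surjective, each i ∈ I satisfies φᵗ ⊢ i ↔ ψ for some formula ψ in I′. This gives (∗∗).

Conversely, assume (∗∗) and fix i ∈ I. Apply I, Lemma 3 to the analytic set (I′, I ∪ J, φᵗ ∧ i) and the formula (φᵗ)* ∧ ¬i*. We obtain a κ-formula ψ in I′ such that

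φᵗ ∧ i ⊢ ψ and (φᵗ)* ∧ ¬i* ⊢ ¬ψ.

Hence φ ⊢ i ↔ ψ[t]. The image contains every generator, so the homomorphism is surjective. ∎

**Theorem 2.** *For κ ≤ λ ≤ ∞, the assignment B_κ(X) ↦ B_λ(X) defines a functor*

F_{κλ} : κΣ¹₁BorLoc → λΣ¹₁BorLoc.

*These functors are compatible with composition and extend the usual functors on standard locales. They are faithful, preserve finite limits and images, and reflect isomorphisms.*

*Proof.* 1) *Definition.* Every morphism at level κ is given by a substitution. By Lemma 1 a), the same substitution defines a morphism at level λ. At either level, t and u define the same morphism exactly when φ ⊢ tᵢ ↔ uᵢ for all i. Composition is substitution at both levels.

We therefore have faithful functors, compatible with composition. When J = ∅, the algebras B_κ(X) and B_λ(X) have the same presentation, so we recover the usual functor.

2) *Images and isomorphisms.* At every level, the image factorization of t is

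B_λ(X′) ↠ B_λ(Xᵗ) ↪ B_λ(X).

So images are preserved. Isomorphisms are reflected by Lemma 1 b) and c).

3) *Finite limits.* The terminal object is (∅, ∅, ⋀∅).

The equalizer of t, u : X → X′ is (I, J, φ ∧ ε), where ε = ⋀ᵢ (tᵢ ↔ uᵢ). Indeed, ψ is a hull of this object exactly when ε → ψ is a hull of X.

The product of X₁ and X₂ is (I₁ ⊔ I₂, J₁ ⊔ J₂, φ₁ ∧ φ₂). To see this, let ψ be a λ-hull of this object. Two applications of I, Lemma 3 give λ-hulls ψ₁ of X₁ and ψ₂ of X₂ with ψ₁ ∧ ψ₂ ⊢ ψ. Consequently, two substitutions defining morphisms to X₁ and X₂ combine to define a morphism to this object, and that morphism is unique.

None of these descriptions depends on λ. ∎

This answers Chen's question for all κ ≤ λ ≤ ∞.

## III – REFLECTION OF BOREL SETS

### 1. A criterion

**Lemma 1.** *A κ-analytic set X is λ-Borel if and only if there is α < λ such that π_α ⊢ π_β for every ordinal β. In that case its least λ-hull is the least of all its hulls.*

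*Proof.* If the condition holds, π_α entails every hull, by the corollary to I, Lemma 3.

Conversely, let ψ be a least λ-hull. Then (I, ∅, ψ) ⊂_λ X. By II, Theorem 1, applied at level λ, the formula ψ entails every hull, including every π_β. The same corollary gives α < λ with π_α ⊢ ψ. ∎

Thus a Borel set stays Borel when the level increases. We now study the converse.

### 2. Well-founded relations

Use variables e_{mn}, for m, n ∈ ℕ, to describe a relation m E n on ℕ. With additional variables y_{kn}, put

D = (⋀_k ⋁_n y_{kn}) ∧ ⋀_{k,m,n} (¬y_{kn} ∨ ¬y_{k+1,m} ∨ e_{mn}).

A relation extends to a point of D exactly when it is ill-founded. Define by recursion

r_δ(n) = ⋁_{ε<δ} ⋀_m (¬e_{mn} ∨ r_ε(m)), R_δ = ⋀_n r_δ(n).

The formula R_δ says that E is well-founded and that every element has rank less than δ.

We use the classical boundedness theorem: *the ranks of the members of an analytic set of well-founded relations on ℕ are bounded below ω₁* (4). The next lemma is a familiar infinitary version, going back to López-Escobar.

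**Lemma 2.** *Let κ < ∞, and let χ be a κ-formula in the variables e_{mn}. If χ ∧ D is inconsistent, then χ ⊢ R_δ for some δ < κ.*

*Proof.* Choose an infinite cardinal μ < κ bounding the hereditary cardinality of χ. Collapse μ to ω by finite conditions. In the extension, χ defines a Borel set of well-founded relations. All their ranks are below some countable ordinal δ, and δ < (μ⁺)^V ≤ κ.

In that extension, χ ∧ ¬R_δ is a countable formula without points. By I, Lemma 2 it is inconsistent there, and hence in V. ∎

**Remark.** The formula R_{ω₁+1} ∧ ¬R_{ω₁} is consistent: it holds for an ordering of type ω₁^V + 1 after a collapse. It is incompatible with D. Yet, by Lemma 2, it entails every countable hull of the set of ill-founded relations.

Thus the functor of chapter II is not obtained by freely completing B_{ω₁}(X). A free completion would retain these well-founded points.

### 3. The reflection theorem

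For κ < ∞ and a bounded subset a of κ, condensation gives L_κ[a] = H(κ)^{L[a]}. This is a model of ZFC⁻. By Lévy's theorem, which says that H(κ) is Σ₁-elementary in the universe, we have L_κ[a] ≺_{Σ₁} L[a].

**Theorem 1.** *For every uncountable regular cardinal κ, the following are equivalent.*

a) *Every κ-analytic set that is ∞-Borel is κ-Borel.*

b) *For every bounded a ⊂ κ, we have L_κ[a] ≺_{Σ₂} L[a].*

*For κ = ω₁, it suffices in* b) *to consider a ⊂ ω.*

*Proof.* b) ⇒ a). Let X be κ-analytic and ∞-Borel. Code the transitive closure of {X} by a bounded a ⊂ κ, so that X ∈ L_κ[a]. If κ = ω₁, we can take a ⊂ ω. By Lemma 1,

∃α ∀β (π_α ⊢ π_β).

The map β ↦ π_β is given by an absolute Σ₁ recursion, and ⊢ is Δ₁. So this statement is Σ₂ in the parameter X, and it holds in L[a].

By b), it holds in L_κ[a]. There is therefore α < κ with π_α ⊢ π_β for all β < κ. By the corollary to I, Lemma 3, the formula π_α is a least κ-hull.

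a) ⇒ b). Suppose that b) fails for a. By Σ₁-elementarity, there are a bounded formula θ of set theory and a parameter p ∈ L_κ[a] such that

L[a] ⊨ ∃u ∀v θ(u, v, p), L_κ[a] ⊨ ∀u ∃v ¬θ(u, v, p).

Choose an ordinal γ such that L_γ[a] contains a witness u₀ to the first statement.

1) *Construction.* For each set b, define by ∈-recursion

d_b(n) = (⋀_{c∈b} ⋁_m (e_{mn} ∧ d_c(m))) ∧ ⋀_m (¬e_{mn} ∨ ⋁_{c∈b} d_c(m)).

If E is well-founded and extensional, d_b(n) says that the transitive collapse sends n to b. It is a κ-formula when b ∈ H(κ).

First-order statements about (ℕ, E) translate into countable formulas in the e_{mn}. There is therefore a κ-formula σ saying:

- (ℕ, E) satisfies ZFC⁻;
- there are n and n′ such that d_a(n) and d_p(n′) hold, and (ℕ, E) satisfies "∀u ∈ L[n] ∃v ∈ L[n] ¬θ(u, v, n′)".

Let X = (I, J, ¬σ ∨ D), where I is the set of the e_{mn} and J is the set of the y_{kn}.

2) *In every generic extension, every well-founded point of σ satisfies R_γ.*

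Its collapse is a transitive model M of ZFC⁻ containing a and p. If β is the height of M, then L[a]^M = L_β[a]. If β ≥ γ, this model contains u₀, contrary to the second clause of σ. Hence β < γ, and R_γ holds.

3) *X is ∞-Borel.* Put ψ = ¬σ ∨ ¬R_γ. This is a hull of X, since D ⊢ ¬R_γ.

In any generic extension, a point of ψ either fails σ or, by 2), is ill-founded. In both cases it extends to a point of ¬σ ∨ D, and so it satisfies every hull of X. By I, Lemma 2 c), ψ is the least hull.

4) *X is not κ-Borel.* Otherwise, Lemma 1 makes ψ equivalent to a κ-formula ψ₀ in I. The formula ¬ψ₀ ∧ D is inconsistent. By Lemma 2, there is δ < κ with

σ ∧ R_γ ⊢ R_δ.

Since κ is regular and uncountable, there is β with δ < β < κ such that a, p ∈ L_β[a] ≺ L_κ[a]. Make L_β[a] countable by forcing, and copy its membership relation onto ℕ. The resulting point satisfies σ and, by 2), R_γ. It has an element of rank δ, so it fails R_δ. This is a contradiction.

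Hence a) fails. ∎

A regular cardinal κ is called *reflecting* if V_κ ≺_{Σ₂} V (5). Such a cardinal is inaccessible.

**Corollary 1.** *If V = L, condition* a) *holds exactly at the reflecting cardinals.*

*Proof.* Here b) says that L_κ ≺_{Σ₂} L. The assertion that V_α exists is Σ₂ in α. So this condition implies that κ is inaccessible and L_κ = V_κ. The converse is immediate. ∎

**Corollary 2.** *Let* (R) *be the statement that every ω₁-analytic set which is ∞-Borel is ω₁-Borel.*

a) (R) *fails if ω₁^{L[a]} = ω₁ for some real a.*

b) (R) *holds if every real has a sharp.*

c) *ZFC +* (R) *is equiconsistent with ZFC + "there is a reflecting cardinal".*

*Proof.* a) The Σ₂ sentence "there is an uncountable ordinal" is true in L[a] and false in L_{ω₁}[a].

b) If a^♯ exists, then L_{ω₁}[a] ≺ L[a].

c) Under (R), we have L_{ω₁} ≺_{Σ₂} L. As in Corollary 1, ω₁ is then reflecting in L.

Conversely, a reflecting cardinal remains reflecting in L. So let κ be reflecting in L, and make it ω₁ by the Lévy collapse over L. For each real a of the extension, L[a] is a generic extension of L by a forcing of size less than κ.

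Such a forcing preserves the reflecting property. Indeed, the assertion that a condition forces a Σ₂ statement is itself Σ₂, with parameters in V_κ. Hence L_κ[a] ≺_{Σ₂} L[a], and Theorem 1 gives (R). ∎

*Notes.*

(4) A. Kechris, *Classical Descriptive Set Theory*, §31.A.

(5) M. Goldstern and S. Shelah, *The bounded proper forcing axiom* (1995).

## IV – ANNEX: POLISH SPACES AND THEIR LOCALES

### 1. Classical analytic sets

For an ω₁-analytic set X = (I, J, φ), let |X| ⊂ 2^I be the projection of the set of points of φ. These projections are exactly the classical analytic subsets of 2^I.

**Proposition 1.** *Let X and X′ be ω₁-analytic, with the same I.*

a) *|X| ⊂ |X′| if and only if X ⊂_∞ X′.*

b) *|X| is Borel if and only if X is ω₁-Borel.*

*Proof.* By I, Lemma 2 b), the countable hulls of X define exactly the Borel supersets of |X|. Their intersection is |X|, because the complement of a point is Borel. This proves b), and also a) at level ω₁. Apply II, Theorem 1. ∎

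Thus (R) says that a classical analytic set whose localic counterpart is Borel was already Borel.

### 2. Surjections

We use two published facts (6). The frame of a quasi-Polish space, in particular of a Polish space, has a countable presentation whose points are the points of the space. Every frame embeds, by a frame homomorphism, in a complete Boolean algebra.

By the second fact, if θ is the conjunction of the relations presenting a frame, then u ≤ v in that frame if and only if θ ∧ u ⊢ v.

**Proposition 2.** *A continuous map f : S → T between quasi-Polish spaces is surjective if and only if every pullback of f in the category of locales is an epimorphism.*

*Proof. Necessity.* Present T by a countable formula τ in I. Present S by a countable formula φ in I ∪ J, with φ ⊢ τ, so that f is the projection. Let π_α be the approximations of (I, J, φ). Surjectivity and Proposition 1 give τ ⊢ π_α for every α.

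Let Z → T be a map of locales. Present Z by a formula ζ in I ∪ K, with ζ ⊢ τ and K disjoint from I ∪ J. The pullback S ×_T Z is presented by φ ∧ ζ.

Suppose that opens u, v of Z satisfy u ≤ v after pullback. Then φ ∧ ζ ∧ u ∧ ¬v is inconsistent. By I, Lemma 3, so is π_α ∧ ζ ∧ u ∧ ¬v for some α. Since ζ ⊢ π_α, we obtain u ≤ v in Z. The inverse image map on opens is therefore injective.

*Sufficiency.* The fibre over a point outside f(S) is countably presented and has no points. By I, Lemma 2 b), it is the empty locale. Its map to the one-point locale is not an epimorphism. ∎

*Note.*

(6) The first is due to R. Heckmann, *Spatiality of countably presentable locales (proved with the Baire category theorem)* (2015). The second is due to Funayama; see P. Johnstone, *Stone Spaces*, II.2.6.
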